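\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\qed}{\rule{0.5em}{1.5ex}}
\newenvironment{proof}{{\noindent \bf Proof.}}{{\hfill\qed}\vspace{1em}}

\newcommand{\dst}{\mathsf{dist}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fan}{\mathsf{Fan}}
\newcommand{\Ot}{\widetilde{O}}

\title{Tight Space Bounds for Beer Distance Queries\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{beer graph}, the edges are weighted and certain vertices are
beer stores. The \emph{beer distance} from $u$ to $v$ is the least
weight of a path from $u$ to $v$ that stops at a store.

Ordinary distances in a planar graph with $n$ vertices can be reported
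in polylogarithmic time using $n^{1+o(1)}$ space. We show that, under
the set disjointness conjecture, the correct exponent for beer distances
is $3/2$. Specifically, (i) for every $1\le T\le\sqrt n$, a directed
planar beer graph can be stored in $\Ot(n^{3/2}/T)$ space so that exact
beer distances are reported in $\Ot(T)$ time, and (ii) a structure with
$O(n^{3/2-\varepsilon})$ space and polylogarithmic query time would
refute the conjecture, even if it worked only for undirected graphs.
For planar graphs of treewidth $n^{\kappa}$, where $0<\kappa\le 1/2$,
the correct exponent is $1+\kappa$. Under the same conjecture, the
exponent is at least $6/5$ for unweighted planar graphs, and it becomes
$2$ if the path has to make two stops.
\end{abstract}

\section{Introduction}
A navigation system that knows the quickest way home should also know
the quickest way home past a beer store. This looks like a minor
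addition, since the route is just two shortest paths placed end to end.
In this paper we determine how much memory the addition costs when the
road map is planar.

A \emph{beer graph} is a directed or undirected graph $G$ with
non-negative edge weights and a distinguished set of vertices, the
\emph{stores}. Paths may repeat vertices and edges. A path that contains
a store is a \emph{beer path}. We write $\dst(u,v)$ for the least weight
of a path from $u$ to $v$, and $\dst_B(u,v)$ for the least weight of a
beer path from $u$ to $v$. Thus,
\[ \dst_B(u,v)=\min\{\dst(u,b)+\dst(b,v) \mid b \mbox{ is a store}\}. \]
In a \emph{beer distance query}, we are given $u$ and $v$ and must
report $\dst_B(u,v)$.

These queries were introduced by Bacic, Mehrabi, and Smid~\cite{BMS},
who answer them in outerplanar graphs with linear space and inverse
Ackermann query time. They were then studied for interval
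graphs~\cite{Das} and graphs of bounded treewidth~\cite{GS,Hanaka}. In
each of these classes, beer distances cost about as much as ordinary
distances. For planar graphs, ordinary distances can be reported in
$\log^{2+o(1)}n$ time using $n^{1+o(1)}$ space~\cite{JACM}, after
$n^{1+o(1)}$ preprocessing time~\cite{MP}. It is natural to expect the
same for beer distances. We will see that this would require a
breakthrough for set disjointness.

\subsection{Our Results}
The notation $\Ot(\cdot)$ hides factors that are polylogarithmic in $n$.
Our first result is a trade-off between space and query time.

\begin{theorem}\label{thm:upper}
Let $G$ be a directed planar beer graph with $n$ vertices, and let
$1\le T\le\sqrt n$.
\begin{enumerate}
\item In $\Ot(n^{3/2})$ time, we can build a data structure of size
      $\Ot(n^{3/2}/T)$ that answers beer distance queries in $\Ot(T)$
      time.
\item If $G$ has treewidth at most $k$ and $T\le k$, then the same query
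      time can be obtained with size $\Ot(nk/T)$ and polynomial
      preprocessing time.
\end{enumerate}
\end{theorem}

For $T=1$, the size is $\Ot(n^{3/2})$ and the query time is
polylogarithmic. For $T=\sqrt n$, the size is $\Ot(n)$ and the query
time is $\Ot(\sqrt n)$. The second claim covers $k$-outerplanar graphs,
because their treewidth is at most $3k-1$~\cite{Bod}.

We know of no earlier structure for exact beer distances in planar
graphs that has truly subquadratic size and polylogarithmic query time.
For treewidth $k$, Gudmundsson and Sha~\cite{GS} obtain $O(k^3n)$
preprocessing time and $O(k^3\alpha(n))$ query time, and Hanaka
\emph{et al.}~\cite{Hanaka} obtain bounds with higher powers of $k$.
These results do not need planarity and are better than ours for
constant $k$, but a planar graph can have treewidth $\Theta(\sqrt n)$.
For general graphs, there are approximate structures~\cite{Bilo} and
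practical indexes~\cite{Coudert}.

The work closest to Theorem~\ref{thm:upper} is by Gawrychowski
\emph{et al.}~\cite{GMWW}, who obtained the trade-off in the first claim
for ordinary distances. The case $T=1$ is a fairly direct adaptation of
their method. For larger $T$, we have to overcome the fact that beer
distances lack the Monge property on which fast planar shortest path
algorithms rely.

The bound $n^{3/2}$ of~\cite{GMWW} was soon improved to $n^{1+o(1)}$.
Our main result is that, for beer distances, it is the right answer. In
the \emph{set disjointness problem}, we preprocess a family of non-empty
sets of total size $N$. A query names two of the sets and asks whether
they are disjoint.

\begin{conjecture}\label{conj}
There is no $\delta>0$ for which the set disjointness problem has a data
structure of size $O(N^{2-\delta})$ with polylogarithmic query time.
\end{conjecture}

Conjectures of this kind are the usual basis of space lower bounds for
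distance queries; see P\u{a}tra\c{s}cu and Roditty~\cite{PR} and
Goldstein \emph{et al.}~\cite{GKLP}. The form above follows from the
version for polylogarithmic universes stated
in~\cite[Conjecture~3]{Afshani}. We do not assume the ``strong''
conjecture of~\cite{GKLP}, which prescribes a particular trade-off for
all query times.

\begin{theorem}\label{thm:lower}
Assume Conjecture~\ref{conj}, and let $\varepsilon>0$. No data structure
of size $O(n^{3/2-\varepsilon})$ answers beer distance queries in
polylogarithmic time in all undirected planar beer graphs with $n$
vertices and positive integer weights of value $O(n)$.

More generally, for every fixed $0<\kappa\le1/2$, size
$O(n^{1+\kappa-\varepsilon})$ does not suffice for those graphs of this
kind that are $n^{\kappa}$-outerplanar, have treewidth at most
$n^{\kappa}$, and have at most $n^{2\kappa}$ stores.
\end{theorem}

Hence, for polylogarithmic query time, the exponents in both claims of
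Theorem~\ref{thm:upper} are optimal. The reduction itself is
unconditional. It shows, for example, that a structure of size
$n^{1+o(1)}$ would solve set disjointness for $N$ sets over a
polylogarithmic universe in $N^{4/3+o(1)}$ space.

The polynomial gap between distances and beer distances does not depend
on having edge weights.

\begin{theorem}\label{thm:unweighted}
Assume Conjecture~\ref{conj}, and let $\varepsilon>0$. No data structure
of size $O(n^{6/5-\varepsilon})$ answers beer distance queries in
polylogarithmic time in all unweighted undirected planar beer graphs
with $n$ vertices.
\end{theorem}

Finally, suppose that some vertices are flower shops. A \emph{two-stop
query} asks for the least weight of a path from $u$ to $v$ that contains
both a beer store and a flower shop. This is the group Steiner distance
of~\cite{Bilo} with two groups.

\begin{theorem}\label{thm:two}
Assume Conjecture~\ref{conj}, and let $\varepsilon>0$. No data structure
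of size $O(n^{2-\varepsilon})$ answers two-stop queries in
polylogarithmic time in all weighted undirected planar graphs with $n$
vertices.
\end{theorem}

A table of all answers matches this bound. Under Conjecture~\ref{conj},
the space exponents for zero, one, and two stops are therefore $1$,
$3/2$, and $2$. We leave open the exact exponent for unweighted graphs,
and whether Theorem~\ref{thm:upper} is optimal when $T$ is polynomial in
$n$.

\subsection{Preliminaries and Organization}
Space is measured in words of $O(\log n)$ bits. In the upper bounds, we
assume that the weight of a path fits in $O(1)$ words. We write $[m]$
for $\{1,\ldots,m\}$. For a subgraph $H$, we write $|H|$ for its number
of vertices, and $\dst(u,v,H)$ and $\dst_B(u,v,H)$ for the distances
obtained by allowing only paths in $H$. The minimum of an empty set is
$\infty$.

All beer distances from one vertex of a planar graph $H$ can be computed
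in $\Ot(|H|)$ time. Take two copies of $H$, add an edge of weight zero
from the first copy of each store to its second copy, and run Dijkstra's
algorithm. Reversing the edges gives all beer distances to one vertex.

Section~\ref{sec:tools} collects known tools for planar graphs.
Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}, which can be read
independently. Sections~\ref{sec:unweighted} and~\ref{sec:two} adapt the
lower bound to unweighted graphs and to two stops.

\section{Query Problems on Planar Graphs}\label{sec:tools}
The results in this section are known and do not involve stores.

\subsection{Nearest-Site Queries}

\begin{lemma}\label{lem:voronoi}
Let $H$ be a directed plane graph, and let $S$ be a set of vertices,
called sites, that lie on $O(1)$ faces of $H$. After an
$\Ot(|H|)$--time preprocessing, the following holds for every function
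$w:S\to[0,\infty]$. In $\Ot(|S|)$ time, we can build a structure of size
$O(|S|)$, the \emph{diagram} of $w$, with which we can compute
\[ \min_{s\in S}\,\bigl(w(s)+\dst(s,v,H)\bigr), \]
and a site attaining this minimum, in $\Ot(1)$ time for any query vertex
$v$.
\end{lemma}
\begin{proof}
Suppose first that $S$ is the vertex set of one simple face and that all
other faces are triangles. The size and the query time are those of
point location in additively weighted Voronoi diagrams~\cite{GMWW}; see
also~\cite[Section~2]{CGMW}. The construction time is due to Mozes and
Prigan~\cite{MP}, who build on~\cite{Boneh}.

In general, we treat each of the $O(1)$ faces separately. Inside the
face, we add a copy of each of its sites, with an edge of weight zero to
the original. We join the copies into a cycle and triangulate all other
faces, using edges of infinite weight. As usual, infinity is represented
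by a sufficiently large number.
\end{proof}

It is essential for us that $w$ is arbitrary, because its values will be
weights of beer paths.

\subsection{Separators and Dense Distance Graphs}

\begin{lemma}\label{lem:sep}
Let $H$ be a planar graph with $|H|\ge4$. In linear time, we can write
$H=H^1\cup H^2$ such that the set $C$ of vertices common to $H^1$ and
$H^2$ has size $O(\sqrt{|H|})$ and, for $i=1,2$,
\begin{enumerate}
\item $H^i$ has a plane embedding with all of $C$ on one face, and
\item $|H^i-C|\le 2|H|/3$.
\end{enumerate}
If $H$ has treewidth at most $k$, we can obtain $|C|=O(k)$ in polynomial
time.
\end{lemma}
\begin{proof}
For the first claim, triangulate $H$ and apply Miller's cycle separator
theorem~\cite{Miller}.

For the second, triangulate $H$ so that the treewidth is at most
$\max(k,3)$~\cite{Biedl}. The triangulation has a sphere-cut
decomposition of width $O(k)$, which can be found in polynomial
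time~\cite{ST,Dorn}. This is a tree of maximum degree three whose leaves
are the edges of the triangulation. Each tree edge corresponds to a
closed curve that meets the graph in $O(k)$ vertices and separates the
two sets of leaves. Charge each vertex to one incident edge. Every leaf
gets charge at most two, so some tree edge has charge at most $2|H|/3$
on either side. Its curve gives the required separation.
\end{proof}

For the next lemma, we triangulate $G$ with edges of infinite weight. A
\emph{decomposition tree} is a rooted binary tree whose nodes are
subgraphs of $G$, called \emph{pieces}. The root is $G$, each internal
piece is the union of its two children, and each leaf has $O(1)$
vertices. The \emph{boundary} $\partial P$ of a piece $P$ consists of
the vertices that $P$ shares with pieces that are neither ancestors nor
descendants of $P$. A piece counts as its own ancestor and descendant.

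\begin{lemma}\label{lem:decomp}
For any $1\le T\le\sqrt n$, we can compute in $\Ot(n)$ time a
decomposition tree of height $O(\log n)$ with the following properties.
\begin{enumerate}
\item For each piece $P$, the set $\partial P$ lies on $O(1)$ faces of
      $P$.
\item $\sum_P\bigl(|P|+|\partial P|^2\bigr)=\Ot(n)$.
\item There are $O(n/T^2)$ pieces, called \emph{regions}, such that each
      leaf descends from exactly one region. Each region has $O(T^2)$
      vertices and $O(T)$ boundary vertices.
\item Each descendant of a region has $\Ot(T)$ boundary vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the decomposition of Klein, Mozes, and Sommer~\cite{KMS},
together with an $r$-division for $r=\Theta(T^2)$; the first three
properties are stated in~\cite[Section~2]{CMT}. The fourth holds because
each of the $O(\log n)$ splits below a region creates $O(T)$ new
boundary vertices.
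\end{proof}

Every edge of $G$ lies in a leaf, and every leaf containing a vertex of
$P-\partial P$ descends from $P$. This gives the following.

\begin{observation}\label{obs:exit}
A path that starts in a piece $P$ stays in $P$ up to its first visit to
$\partial P$. If it never visits $\partial P$, it lies entirely in $P$.
\end{observation}

The \emph{dense distance graph} of $P$ is the complete directed graph on
$\partial P$ in which $(x,y)$ has weight $\dst(x,y,P)$. The next lemma
is due to Fakcharoenphol and Rao~\cite{FR};
see~\cite[Section~2]{CMT} for pieces whose boundary lies on several
faces.

\begin{lemma}\label{lem:FR}
After an $\Ot(n)$--time preprocessing, the following holds for any set
of pieces whose boundaries have total size $m$. Single-source distances
in the union of their dense distance graphs and $O(m+1)$ further edges
of non-negative weight can be computed in $\Ot(m+1)$ time.
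\end{lemma}

\section{Beer Distance Queries in Planar Graphs}\label{sec:upper}
In this section, $k$ is either $\sqrt n$ or an upper bound on the
treewidth of $G$, and $T\le\min(k,\sqrt n)$. We fix the decomposition of
Lemma~\ref{lem:decomp}. Let $W$ be the union of the boundaries of all
regions, so that $|W|=O(n/T)$. We build two structures. The first takes
us from a query vertex to the boundary of its region. The second takes
us from a vertex of $W$ to the other query vertex.

\subsection{Queries Inside a Region}
For each vertex $u$, fix a leaf $P_0$ that contains $u$. Let
$P_0,P_1,\ldots,P_h$ be the path in the decomposition tree from this
leaf up to its region $R(u)=P_h$. For $0\le i<h$, let $Q_i$ be the
sibling of $P_i$. We define
\[ Z(u)=V(P_0)\cup\partial Q_0\cup\cdots\cup\partial Q_{h-1}. \]
This set has size $\Ot(T)$.

\begin{observation}\label{obs:cone}
For every vertex $u$,
\begin{enumerate}
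\item $\partial P_i\subseteq Z(u)$ for $0\le i\le h$, and
\item a path in $R(u)$ that has its endpoints, but no interior vertex,
      in $Z(u)$ either lies in $P_0$, or lies in some $Q_i$ and has its
      endpoints in $\partial Q_i$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $P_i=P_0\cup Q_0\cup\cdots\cup Q_{i-1}$. A vertex of
$\partial P_i$ that lies in $Q_j$, with $j<i$, is in $\partial Q_j$.
This proves the first claim. A vertex of $R(u)$ outside $Z(u)$ belongs
to only one of $P_0,Q_0,\ldots,Q_{h-1}$, and a vertex of $Z(u)$ that
lies in $Q_i$ is in $\partial Q_i$. This proves the second.
\end{proof}

\begin{lemma}\label{lem:local}
In $\Ot(nT)$ time, we can build a structure of size $\Ot(n)$ that, given
a vertex $u$, reports $\dst(u,z,R(u))$ and $\dst_B(u,z,R(u))$ for all
$z\in Z(u)$, in $\Ot(T)$ total time.
\end{lemma}
\begin{proof}
Let $(P,Q)$ be an ordered pair of siblings below a region $R$. For each
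$t\in\partial Q$, define a function on $\partial P$ by
\[ w_{P,t}(x)=\min_{s\in\partial Q}\,
   \bigl(\dst(x,s,R)+\dst_B(s,t,Q)\bigr). \]
We apply Lemma~\ref{lem:voronoi} to $P$ with its edges reversed and with
sites $\partial P$, and we store the diagram of every $w_{P,t}$. We also
perform the preprocessing of Lemma~\ref{lem:FR}. Since
$2|\partial P||\partial Q|\le|\partial P|^2+|\partial Q|^2$, the total
size is $\Ot(n)$.

Consider a query vertex $u$, and let $R=R(u)$. Let $D$ be the union of
$P_0$ and the dense distance graphs of $Q_0,\ldots,Q_{h-1}$. By
Observation~\ref{obs:cone}, distances between vertices of $Z(u)$ are the
same in $D$ as in $R$. The query algorithm has three steps.
\begin{enumerate}
\item Compute $\dst(u,z,R)$ for all $z\in Z(u)$, by applying
      Lemma~\ref{lem:FR} to $D$.
\item For each $t\in Z(u)$, let $\init(t)$ be the minimum of
      \begin{enumerate}
      \item $\dst(u,t,R)$, if $t$ is a store, and
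      \item $\min_{x\in\partial P_i}
            \bigl(\dst(u,x,P_i)+w_{P_i,t}(x)\bigr)$, for each $i$ with
            $t\in\partial Q_i$.
      \end{enumerate}
      Each value in (b) is obtained by one query to a stored diagram.
\item Add to $D$ a source with an edge of weight $\init(t)$ to each $t$.
      Apply Lemma~\ref{lem:FR} again and report, as the beer distance to
      $z$, the value $\min_t\bigl(\init(t)+\dst(t,z,R)\bigr)$.
\end{enumerate}
Each step takes $\Ot(T)$ time.

Every finite value reported in step~3 is the weight of a beer path in
$R$ from $u$ to $z$. Conversely, let $\pi$ be a shortest such path, and
fix a visit of $\pi$ to a store $b$. It suffices to find a prefix of
$\pi$ that ends at some $t\in Z(u)$ and has weight at least $\init(t)$.
If $b\in Z(u)$, we take $t=b$. Otherwise, let $s$ and $t$ be the visits
to $Z(u)$ immediately before and after $b$. Since $b$ is not in $P_0$,
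Observation~\ref{obs:cone} shows that the subpath from $s$ to $t$ lies
in some $Q_i$, with $s,t\in\partial Q_i$.

The prefix of $\pi$ that ends at $s$ visits $\partial P_i$. Indeed, if
it did not, it would lie in $P_i$, so $s$ would be in both $P_i$ and
$Q_i$, and hence in $\partial P_i$. Let $x$ be the first visit to
$\partial P_i$. By Observation~\ref{obs:exit}, the prefix that ends at
$t$ has weight at least
\[ \dst(u,x,P_i)+\dst(x,s,R)+\dst_B(s,t,Q_i)\ \ge\ \init(t). \]

It remains to compute the functions $w_{P,t}$. Fix $(P,Q)$. The values
$\dst(x,s,R)$ take $\Ot(T)$ time for each $x\in\partial P$, using the
graph $D$ of any leaf below $P$. The values $\dst_B(s,t,Q)$ take
$\Ot(|Q|)$ time for each $t\in\partial Q$. The minima then take
$O(|\partial P||\partial Q|^2)$ time. Since $|\partial Q|=\Ot(T)$, these
bounds sum to $\Ot(nT)$ by Lemma~\ref{lem:decomp}.
\end{proof}

\subsection{Queries from a Boundary Vertex}
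We use a second hierarchy of subgraphs, which we call \emph{clusters}.
The graph $G$ is a cluster. If a cluster $H$ has at least four vertices,
we apply Lemma~\ref{lem:sep}, denote the separator by $C(H)$, and make
$H^1-C(H)$ and $H^2-C(H)$ the children of $H$. Otherwise, $H$ has no
children, and we set $H^1=H^2=H$ and $C(H)=V(H)$. In both cases,
$|C(H)|=O(k)$. The clusters containing a given vertex form a chain of
length $O(\log n)$.

For a path $\pi$, let $H(\pi)$ be the deepest cluster that contains it.
Then $\pi$ visits $C(H(\pi))$, because otherwise it would lie in a
child. We call $\pi$ \emph{early} if it visits a store at or before its
last visit to $C(H(\pi))$. We call it \emph{late} if it visits a store
at or after its first visit to $C(H(\pi))$.

\begin{lemma}\label{lem:global}
Given the clusters, we can build in $\Ot(nk)$ time a structure of size
$\Ot(n+k|W|)$ that answers the following query in $\Ot(1)$ time. Given
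$s\in W$ and a vertex $v$, report $\dst(s,v)$ and a value
$E(s,v)\ge\dst_B(s,v)$ that is at most the weight of every early path
from $s$ to $v$.
\end{lemma}
\begin{proof}
For each cluster $H$ and $i=1,2$, we apply Lemma~\ref{lem:voronoi} to
$H^i$ with sites $C(H)$. For each $s\in W$ that lies in $H$, we store
the diagrams of the functions $x\mapsto\dst(s,x,H)$ and
$x\mapsto\dst_B(s,x,H)$. These functions are computed by searching
backwards from each $x\in C(H)$, in $\Ot(k|H|)$ total time. The bounds
on the size and the preprocessing time follow.

To answer a query, consider each cluster $H$ that contains both $s$ and
$v$. Choose $i$ such that $v$ is in $H^i$, and compute
\[ \min_{x\in C(H)}\bigl(\dst_B(s,x,H)+\dst(x,v,H^i)\bigr). \]
Let $E(s,v)$ be the smallest of these $O(\log n)$ values. Each finite
value is the weight of a beer path, so $E(s,v)\ge\dst_B(s,v)$.

Let $\pi$ be an early path from $s$ to $v$, let $H=H(\pi)$, and split
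$\pi$ at its last visit to $C(H)$. The first part is a beer path in $H$,
and the second part lies in $H^i$. Hence, $E(s,v)$ is at most the weight
of $\pi$. The same argument, applied to a shortest path and the diagrams
of $x\mapsto\dst(s,x,H)$, gives $\dst(s,v)$.
\end{proof}

\subsection{Answering Beer Distance Queries}
We build the structures of Lemmas~\ref{lem:local} and~\ref{lem:global}
for $G$ and for the reverse of $G$, with the same pieces and clusters.
For $t\in W$ and any vertex $u$, the reversed version of
Lemma~\ref{lem:global} gives $\dst(u,t)$ and a value
$E'(u,t)\ge\dst_B(u,t)$ that is at most the weight of every late path
from $u$ to $t$. The total size is $\Ot(n+k|W|)=\Ot(nk/T)$.

Given $u$ and $v$, let $R=R(u)$ and $R'=R(v)$. We report the minimum of
the following values.
\begin{enumerate}
\item If $R=R'$, for each $z\in Z(u)\cap Z(v)$:
      \[ \dst_B(u,z,R)+\dst(z,v,R)\quad\mbox{and}\quad
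         \dst(u,z,R)+\dst_B(z,v,R). \]
\item For each $s\in\partial R$:
      \[ \dst_B(u,s,R)+\dst(s,v)\quad\mbox{and}\quad
         \dst(u,s,R)+E(s,v). \]
\item For each $t\in\partial R'$:
      \[ \dst(u,t)+\dst_B(t,v,R')\quad\mbox{and}\quad
         E'(u,t)+\dst(t,v,R'). \]
\end{enumerate}
Since $\partial R\subseteq Z(u)$ and $\partial R'\subseteq Z(v)$, all
these values are obtained in $\Ot(T)$ time.

\begin{lemma}
The reported value is $\dst_B(u,v)$.
\end{lemma}
\begin{proof}
None of the values is smaller than $\dst_B(u,v)$. Assume that this beer
distance is finite. Let $\pi$ be a shortest beer path from $u$ to $v$,
and fix a visit of $\pi$ to a store $b$. We show that one of the values
is at most the weight of $\pi$.

Suppose that $\pi$ avoids $W$. Then $\pi$ lies in $R$ and
$v\notin\partial R$, so $R'=R$. It suffices to show that $\pi$ visits
$Z(u)\cap Z(v)$, because item~1 then applies. If $u$ and $v$ have the
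same leaf, then $u$ is in this set. Otherwise, let $P$ and $Q$ be the
two children of the lowest common ancestor of their leaves, with $P$ on
the side of $u$. Since $\pi$ starts in $P$ and ends in $Q$, it visits
$\partial P$. We have $\partial P\subseteq Z(u)$ by
Observation~\ref{obs:cone}, and $\partial P\subseteq Z(v)$ by
definition.

Now suppose that $\pi$ visits $W$, first at $s$ and last at $t$. A
vertex of $W$ that lies in a region is on the boundary of that region.
Thus, by Observation~\ref{obs:exit}, $s\in\partial R$ and the prefix
ending at $s$ lies in $R$. Likewise, $t\in\partial R'$ and the suffix
starting at $t$ lies in $R'$. If $b$ is on this prefix or this suffix,
the first value in item~2 or item~3 applies.

Otherwise, $b$ is visited between $s$ and $t$. Let $\pi_1$ be the
subpath from $s$ to $v$, and let $\pi_2$ be the subpath from $u$ to $t$.
We claim that $\pi_1$ is early or $\pi_2$ is late, so that the second
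value in item~2 or item~3 applies. The clusters $H_1=H(\pi_1)$ and
$H_2=H(\pi_2)$ both contain $s$, so one contains the other. By symmetry,
assume that $H_2\subseteq H_1$. If $\pi_1$ is not early, it visits some
$x\in C(H_1)$ before $b$. This visit is also on $\pi_2$, so $x$ is in
$H_2$. No proper descendant of $H_1$ contains $x$, and therefore
$H_2=H_1$. Thus, $\pi_2$ visits $C(H_2)$ before $b$, and it is late.
\end{proof}

Apart from finding the separators of Lemma~\ref{lem:sep}, the
preprocessing takes $\Ot(nk)$ time. This proves both claims of
Theorem~\ref{thm:upper}.

\section{The Space Bound in Theorem~\ref{thm:upper} is Optimal}
\label{sec:lower}
All graphs from now on are undirected. The reduction uses two gadgets. A
\emph{fan} stores many subsets of $[L]$ in the distances to $L$ ports.
These distances also contain a large term that does not depend on the
sets. Between two fans, the large terms cancel only for matching
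positions, so a pair of fans gives only one useful query per position.
A \emph{crossbar} uses beer stores to connect each of $m$ fans to each
of $m$ others, as if the connections could cross freely. With about
$\sqrt n$ fans of about $\sqrt n$ positions each, we get about $n^{3/2}$
useful queries.

\subsection{Reducing the Universe}
We start with a standard hashing argument; compare~\cite{GLP}.

\begin{lemma}\label{lem:universe}
Suppose that there are constants $\delta>0$ and $c$ such that, for all
$L\le N$, any $N$ subsets of $[L]$ can be stored in
$O(N^{2-\delta}L^c)$ space so that disjointness queries take
$(\log N)^{O(1)}$ time. Then Conjecture~\ref{conj} is false.
\end{lemma}
\begin{proof}
We may assume that $\delta\le1\le c$. Let $\gamma=\delta/(4c)$, and
consider a family of total size $N$. At most $N^{1-\gamma}$ sets have
more than $N^{\gamma}$ elements. We store the answers to all queries
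that involve one of them, in $O(N^{2-\gamma})$ space.

Call the other sets small, and let $L=\lceil N^{3\gamma}\rceil\le N$.
Under a random map from the universe to $[L]$, the images of two
disjoint small sets intersect with probability at most $N^{-\gamma}$.
By the union bound, there are $\lceil3/\gamma\rceil$ maps such that any
two disjoint small sets have disjoint images under at least one of them.
Intersecting sets have intersecting images under every map. For each
map, we store the images of the small sets in the assumed structure.
This takes $O(N^{2-\delta/4})$ space, and a query is answered by $O(1)$
queries to these structures.
\end{proof}

\subsection{Crossbars}
Ordinary distances between two sides of a grid satisfy the Monge
inequalities. Beer distances, in contrast, can form an arbitrary matrix.

Let $\Delta\ge1$ be an integer, and let $M$ be a $p\times q$ matrix with
entries in $\{0,\ldots,\Delta\}$. The \emph{crossbar} of $M$ consists of
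the grid graph on $[p]\times[q]$, in which every edge has weight
$2\Delta$, and of $pq$ stores of degree one. The store $b_{a,c}$ is
attached to the grid vertex $(a,c)$ by an edge of weight
\[ \Delta(p+q+1-a-c)+M[a,c]. \]
We call $(a,1)$ the \emph{terminal of row} $a$, and $(1,c)$ the
\emph{terminal of column} $c$.

\begin{lemma}\label{lem:crossbar}
In the crossbar, the beer distance between the terminals of row $a$ and
column $c$ is $2\Delta(p+q-1)+2M[a,c]$.
\end{lemma}
\begin{proof}
The shortest path from $(a,1)$ to $(1,c)$ through the store $b_{a',c'}$
uses $|a-a'|+(c'-1)$ grid edges, then the edge to the store twice, and
then $(a'-1)+|c-c'|$ grid edges. Its weight is
\[ 2\Delta(p+q-1)+2\Delta\bigl(|a-a'|+|c-c'|\bigr)+2M[a',c']. \]
Since the entries of $M$ are between $0$ and $\Delta$, the minimum is
attained at $(a',c')=(a,c)$.
\end{proof}

\subsection{Fans}
A \emph{fan scheme} with $L$ ports and \emph{sum} $\Phi$ consists of the
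following.
\begin{enumerate}
\item A finite set $X$ of \emph{positions}, with an involution
      $x\mapsto\bar x$.
\item Non-negative integers $f(x,\lambda)$, for $x\in X$ and
      $\lambda\in[L]$, such that $f(x,\lambda)+f(\bar x,\lambda)=\Phi$.
\item For each matrix $A\in\{0,1\}^{X\times[L]}$, a plane graph
      $\fan(A)$ with positive integer weights and no stores. It has a
      vertex $u_x$ for each $x\in X$, and \emph{ports} $s_1,\ldots,s_L$
      in this order on its outer face, such that
      \[ \dst(u_x,s_\lambda,\fan(A))=f(x,\lambda)+A[x,\lambda]. \]
\end{enumerate}

Our first scheme is a variant of the grids used by Gavoille
\emph{et al.}~\cite{GPPR} and by Abboud and Dahlgaard~\cite{AD} to
encode a matrix in planar distances.

\begin{lemma}\label{lem:strip}
For all $J,L\ge1$, there is a fan scheme with $J$ positions, $L$ ports,
and sum $4L(J+1)$, in which every fan is a $J\times(L+1)$ grid together
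with $L$ ports of degree one.
\end{lemma}
\begin{proof}
Let $X=[J]$ and $\bar x=J+1-x$. The grid has vertices $(x,\lambda)$ for
$x\in[J]$ and $0\le\lambda\le L$, and $u_x=(x,0)$. Put $A[x,0]=0$. The
edges are weighted as follows.
\begin{enumerate}
\item The horizontal edge between $(x,\lambda-1)$ and $(x,\lambda)$ has
      weight $2x+A[x,\lambda]-A[x,\lambda-1]$.
\item The vertical edge between $(x,\lambda)$ and $(x+1,\lambda)$ has
      weight $2L$.
\item The port $s_\lambda$ is attached to $(J,\lambda)$ with weight
      $2L+(J+1)(L-\lambda)$.
\end{enumerate}
The path from $u_x$ to $(J,\lambda)$ that follows row $x$ and then
column $\lambda$ has weight
\begin{equation}\label{eq:strip}
   2L(J-x)+2x\lambda+A[x,\lambda].
\end{equation}
Consider any path between these vertices, and let $y\le x$ be the
smallest row that it visits. The path has at least $(J-x)+2(x-y)$
vertical edges. For each $\mu\in[\lambda]$, it also has a horizontal
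edge between columns $\mu-1$ and $\mu$. This edge is at least as heavy
as the corresponding edge of row $y$, because the weights in any row
$y'$ lie in $[2y'-1,2y'+1]$. The path therefore has weight at least
\[ 2L(J-x)+4L(x-y)+2y\lambda+A[y,\lambda]. \]
For $y=x$, this equals~(\ref{eq:strip}). For $y<x$, it is larger,
because $(4L-2\lambda)(x-y)\ge2$. Hence, the distance from $u_x$ to
$s_\lambda$ is $f(x,\lambda)+A[x,\lambda]$, where
\[ f(x,\lambda)=2L(J+1-x)+2x\lambda+(J+1)(L-\lambda). \]
Since $x+\bar x=J+1$, we have $f(x,\lambda)+f(\bar x,\lambda)=4L(J+1)$.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}
Let $m$ and $z$ be positive integers. Suppose that we are given $mz$
sets $S_{i,g}\subseteq[L]$, where $i\in[m]$ and $g\in[z]$. Fix a fan
scheme with $L$ ports, sum $\Phi$, and at least $z^2$ positions. Choose
distinct positions $x(g,h)$ for $g,h\in[z]$. For $i,j\in[m]$, define
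zero-one matrices $A_i$ and $A'_j$ by setting
\[ A_i[x(g,h),\lambda]=0 \mbox{ if } \lambda\in S_{i,g},\qquad
   A'_j[\,\overline{x(g,h)},\lambda]=0 \mbox{ if } \lambda\in S_{j,h},
\]
and setting all other entries to $1$. Let
\[ \Delta=\Phi+1,\qquad K=2\Delta(2mL-1),\qquad \Lambda=K+\Phi+3. \]
Let $M$ be the $mL\times mL$ matrix whose rows and columns are indexed
by $[m]\times[L]$ in lexicographic order, with
\[ M[(i,\lambda),(j,\mu)]=
   \begin{cases} 0 & \mbox{if } \lambda=\mu,\\
                 \Delta & \mbox{otherwise.}\end{cases} \]

The beer graph $G$ consists of the crossbar of $M$ and the $2m$ fans
$\fan(A_i)$ and $\fan(A'_j)$, joined by edges of weight $\Lambda$ that
we call \emph{links}. Port $s_\lambda$ of $\fan(A_i)$ is linked to the
terminal of row $(i,\lambda)$. Port $s_\mu$ of $\fan(A'_j)$ is linked to
the terminal of column $(j,\mu)$. We draw the fans $\fan(A_i)$ along the
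left side of the crossbar and the fans $\fan(A'_j)$ along its top side,
reflecting them where necessary. Each fan is linked to $L$ consecutive
terminals, so $G$ is planar.

\begin{lemma}\label{lem:reduction}
Let $x=x(g,h)$, let $u$ be the vertex $u_x$ of $\fan(A_i)$, and let $v$
be the vertex $u_{\bar x}$ of $\fan(A'_j)$. Then $S_{i,g}$ and $S_{j,h}$
intersect if and only if $\dst_B(u,v)=2\Lambda+K+\Phi$.
\end{lemma}
\begin{proof}
Every path from $u$ to $v$ traverses links at least twice. A beer path
that does so exactly twice goes from $u$ to a port $s_\lambda$ of its
fan, follows a beer path in the crossbar, and goes from a port $s_\mu$
of the other fan to $v$. By Lemma~\ref{lem:crossbar}, the least weight
for given $\lambda$ and $\mu$ is $2\Lambda+K$ plus
\[ f(x,\lambda)+A_i[x,\lambda]+2M[(i,\lambda),(j,\mu)]
   +f(\bar x,\mu)+A'_j[\bar x,\mu]. \]
For $\lambda=\mu$, this expression equals
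$\Phi+A_i[x,\lambda]+A'_j[\bar x,\lambda]\le\Phi+2$. For
$\lambda\ne\mu$, it is at least $2\Delta\ge\Phi+2$. The best beer path
with two links thus has weight
\[ 2\Lambda+K+\Phi+
   \min_{\lambda}\bigl(A_i[x,\lambda]+A'_j[\bar x,\lambda]\bigr). \]
This is less than $3\Lambda$, so it equals $\dst_B(u,v)$. The minimum is
zero exactly when some $\lambda$ lies in both sets.
\end{proof}

We now prove the general statement of Theorem~\ref{thm:lower}. The first
statement follows from the case $\kappa=1/2$. Suppose that a structure
of size $O(n^{1+\kappa-\varepsilon})$ with polylogarithmic query time
exists, where we may assume that $\varepsilon<\kappa$. Given $N$ subsets
of $[L]$, with $L\le N$, let
\[ \nu=N^{2/(1+\kappa)},\qquad m=\lceil\nu^{\kappa}\rceil,\qquad
   z=\lceil\nu^{(1-\kappa)/2}\rceil. \]
Then $mz\ge N$. We add empty sets until there are $mz$ sets, and we
construct $G$ from the scheme of Lemma~\ref{lem:strip} with $J=z^2$.

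Since $2\kappa\le1$, the graph $G$ has $O(mz^2L+m^2L^2)=O(\nu L^2)$
vertices. It has $m^2L^2$ stores, and its weights are
$O(mL\Phi)=O(\nu L^2)$. The last row of the crossbar and column $0$ of
each fan are on the outer face, so every vertex is within $mL+1$ edges
of that face. Hence, $G$ is $(mL+2)$-outerplanar and has treewidth at
most $3mL+5\le8mL$.

Let $n=\lceil c_0\nu L^{1/\kappa}\rceil$, where $c_0$ is a sufficiently
large constant depending on $\kappa$. Then $n\ge|G|$, because
$1/\kappa\ge2$, and $n^{\kappa}\ge8mL$. We attach vertices of degree one
in the outer face until $G$ has $n$ vertices. The resulting graph meets
all conditions of the theorem. The assumed structure for it has size
\[ O(n^{1+\kappa-\varepsilon})
   =O\bigl(N^{2-2\varepsilon/(1+\kappa)}\,L^{(1+\kappa)/\kappa}\bigr). \]
A table of size $O(mz^2)=O(n)$ gives the two vertices of
Lemma~\ref{lem:reduction}, so a disjointness query is answered by one
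beer distance query. Since $n=N^{O(1)}$, this takes $(\log N)^{O(1)}$
time. By Lemma~\ref{lem:universe}, Conjecture~\ref{conj} is false. This
proves Theorem~\ref{thm:lower}.

\begin{remark}
\emph{Theorems~\ref{thm:upper} and~\ref{thm:lower} also hold for queries
that ask for a store on a shortest beer path. For the upper bound, we
keep a witnessing store with the weight of every beer path that we
compute. For the lower bound, a reported store $b$ gives the beer
distance $\dst(u,b)+\dst(b,v)$ by two queries to the structure of size
$n^{1+o(1)}$ from~\cite{JACM}.}
\end{remark}

\section{Extension to Unweighted Graphs}\label{sec:unweighted}
We can remove integer weights by subdividing the edges, but the number
of vertices then becomes the total weight of the graph. The fans of
Lemma~\ref{lem:strip} are too heavy for this, because their sum is
linear in the number of positions. We reduce the sum to about the square
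root of that number by arranging the positions in two dimensions. The
use of lattice lines whose directions are in convex position is familiar
from lower bounds for distance preservers~\cite{CE}.

\begin{lemma}\label{lem:blob}
For all integers $\rho,L\ge1$, there is a fan scheme with $(2\rho+1)^2$
positions, $L$ ports, and sum $O(\rho L^{5})$, in which every fan has
total edge weight $O(\rho^2L^{7})$.
\end{lemma}
\begin{proof}
Let $X=\{-\rho,\ldots,\rho\}^2$ and $\bar x=-x$. Let
$a^*=2\rho(L+1)+1$. For each $\lambda\in[L]$ and each integer $e$ with
$|e|\le\rho(L+1)$, draw the \emph{$\lambda$-segment}
\[ \{(a,\lambda a+e)\mid-\rho\le a\le a^*\}. \]
Every point of $X$ lies on a $\lambda$-segment for every $\lambda$. The
right endpoints of the $\lambda$-segments have heights within
$\rho(L+1)$ of $\lambda a^*$, and these ranges are disjoint for
different $\lambda$. Let $Y$ be the plane graph formed by the segments.
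Its vertices are the points of $X$, the endpoints, and the crossing
points. We let $u_x$ be the point $x$. The first coordinate of every
vertex is a fraction with denominator at most $L$. Thus, the first
coordinates of adjacent vertices differ by at least $1/L^2$.

For $\mu\in[L]$, define the linear function
\[ \ell_\mu(a,b)=4L^2\bigl((L^2-\mu^2)a+2\mu b\bigr). \]
Consider an edge $(y,y')$ on a $\lambda$-segment, along which the first
coordinate increases by $\tau\ge1/L^2$. The increase of $\ell_\mu$ along
this edge is
\[ d_\mu=4L^2\tau\bigl(L^2+\lambda^2-(\lambda-\mu)^2\bigr). \]
Hence, $d_\lambda\ge8$, and $0<d_\mu\le d_\lambda-4$ for
$\mu\ne\lambda$.

Given $A$, put $A[y,\mu]=0$ for all vertices $y\notin X$, and define
\[ \varphi_\mu(y)=\lfloor\ell_\mu(y)\rfloor-A[y,\mu]. \]
Then $\ell_\mu(y)-2<\varphi_\mu(y)\le\ell_\mu(y)$. We give the edge
$(y,y')$ above the weight $\varphi_\lambda(y')-\varphi_\lambda(y)$,
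which is an integer larger than $d_\lambda-2$. For $\mu\ne\lambda$,
\[ |\varphi_\mu(y')-\varphi_\mu(y)|<d_\mu+2\le d_\lambda-2. \]
It follows that, for every $\mu$, the weight of any path in $Y$ is at
least the increase of $\varphi_\mu$ along it. Equality holds for a path
that moves to the right on a $\mu$-segment.

Let $\Gamma=2+\lceil\max_{y,\mu}|\ell_\mu(y)|\rceil$, where $y$ ranges
over the vertices of $Y$. This number does not depend on $A$, it bounds
every $|\varphi_\mu(y)|$, and it is $O(\rho L^5)$. We place the port
$s_\lambda$ at $(a^*+1,\lambda a^*)$. We join it to the right endpoint
$y$ of each $\lambda$-segment by an edge of weight
$2\Gamma-\varphi_\lambda(y)\ge\Gamma$. The result is a plane graph
$\fan(A)$ with the ports in order on its outer face.

The path from $u_x$ along its $\lambda$-segment to $s_\lambda$ has
weight $2\Gamma-\varphi_\lambda(x)\le3\Gamma$. By the property of
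$\varphi_\lambda$ shown above, no path that stays in $Y$ until its last
edge is lighter. Any other path from $u_x$ to $s_\lambda$ traverses port
edges at least three times, and so has weight at least $3\Gamma$. The
distance is therefore $f(x,\lambda)+A[x,\lambda]$, where
$f(x,\lambda)=2\Gamma-\ell_\lambda(x)$. Since $\ell_\lambda$ is linear,
$f(x,\lambda)+f(-x,\lambda)=4\Gamma$.

Finally, there are $O(\rho L^2)$ segments, and each has weight at most
$3\Gamma$ together with its port edge.
\end{proof}

To prove Theorem~\ref{thm:unweighted}, consider $N$ subsets of $[L]$,
with $L\le N$. Let $m=\lceil N^{1/3}\rceil$ and $z=\rho=m^2$, so that
$mz\ge N$. Construct $G$ as in Section~\ref{sec:reduction}, using the
scheme of Lemma~\ref{lem:blob}. Then $\Delta=O(m^2L^5)$. The total
weight of the fans is $O(m\rho^2L^7)$, that of the crossbar is
$O((mL)^3\Delta)$, and that of the links is $O((mL)^2\Delta)$. Replacing
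each edge of weight $w$ by a path with $w$ edges gives an unweighted
planar beer graph with
\[ n=O(m^5L^8)=O(N^{5/3}L^8) \]
vertices, in which Lemma~\ref{lem:reduction} still holds. We may assume
that $\varepsilon<1/5$. A structure of size $O(n^{6/5-\varepsilon})$ for
this graph has size $O(N^{2-5\varepsilon/3}L^{10})$, and the theorem
follows from Lemma~\ref{lem:universe}.

\section{Paths with Two Stops}\label{sec:two}
With two kinds of stop, the sets can be stored in crossbars, and no fans
are needed. Given $S_1,\ldots,S_N\subseteq[L]$, let $A$ be the
$N\times L$ zero-one matrix with $A[i,\lambda]=0$ if and only if
$\lambda\in S_i$. Let $\Delta=1$, $K=2(N+L-1)$, and $\Lambda=2K+5$. Take
the crossbar of $A$ and the crossbar of its transpose, and turn the
stores of the second crossbar into flower shops. For each $\lambda$,
join the terminal of column $\lambda$ in the first crossbar to the
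terminal of row $\lambda$ in the second by a link of weight $\Lambda$.
This graph is planar and has $n=4NL$ vertices.

Let $u$ be the terminal of row $i$ in the first crossbar, and let $v$ be
the terminal of column $j$ in the second. A two-stop path from $u$ to
$v$ that traverses a link only once must visit a beer store before the
link and a flower shop after it. By Lemma~\ref{lem:crossbar}, the best
such path has weight
\[ \Lambda+2K+2\min_{\lambda}\bigl(A[i,\lambda]+A[j,\lambda]\bigr). \]
This is less than $2\Lambda$, so it is the answer to the two-stop query.
It equals $\Lambda+2K$ if and only if $S_i$ and $S_j$ intersect. A
structure of size $O(n^{2-\varepsilon})=O(N^{2-\varepsilon}L^2)$ with
polylogarithmic query time would thus satisfy the hypothesis of
Lemma~\ref{lem:universe}. This proves Theorem~\ref{thm:two}.

\end{document}
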